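\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\renewcommand{\bar}{\overline}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\DD}{\mathbb D}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Scal}{Scal}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{example}{Example}

\title[The Curvature of Special K\"ahler Manifolds]
{A Sharp Curvature Estimate for Special K\"ahler Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

Special K\"ahler metrics arise on the bases of algebraic integrable
systems and on the moduli spaces of Seiberg--Witten theory~\cite{Fr}.
Z.~Lu~\cite{Lu} proved that the complete ones are flat, and Baues and
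Cort\'es~\cite{BC} derived this from the Calabi--Pogorelov theorem on
parabolic affine spheres. One then asks how large the curvature $K$ can
be at distance $d$ from the metric boundary. The method of
Calabi~\cite{Ca} bounds $|K|d^2$ in terms of the dimension. In complex
dimension one it gives $\sqrt K\,d\leq 1.52$, and Santiago
Arellano~\cite[Theorem 1.4]{SA} recently placed the best constant between
$1.11$ and $1.16$. In complex dimension $n$ he bounded the scalar curvature
by $9n^2$ over the square of an affine distance to the
boundary~\cite[Theorem 1.1]{SA}.

We show that, in every dimension, all sectional curvatures satisfy
\[
|K|\leq \frac{\pi^2}{8d^2},\qquad \frac{\pi}{\sqrt 8}=1.1107\ldots,
\]
and we describe the case of equality (Theorem~\ref{main}). The bound is
attained with any prescribed nonzero cubic form at the given point
(Theorem~\ref{sharp}), so there is no further pointwise restriction on the
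curvature in terms of $d$. We then prove that the estimate still holds if
one ignores the part of the boundary that has vanishing Minkowski content
in real codimension two (Theorem~\ref{rem}). In particular, Lu's theorem
needs completeness only up to codimension two. Examples show that this
threshold is exact.

\begin{definition}[\cite{Fr}]
A K\"ahler manifold $(M,g,I,\omega)$ is special K\"ahler if it is given a
flat connection $\nabla$ on $TM$ without torsion such that $\nabla\omega=0$
and $d_\nabla I=0$.
\end{definition}

Throughout, $M$ is connected, of complex dimension $n$, and
$g=\omega(\cdot,I\cdot)$. We write $D$ for the Levi-Civita connection and
the gradient, and $\Delta=\operatorname{div}D$. Let $\bar M$ be the metric
completion, $\Sigma=\bar M\setminus M$, and $d(p)$ the distance from $p$ to
$\Sigma$. Thus $d=\infty$ if $M$ is complete.

We use the standard local description~\cite{Fr,ACD} in its bounded form;
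compare~\cite{SA}. Give $\CC^n$ the symplectic form
$\omega_0=\frac{\sqrt{-1}}2\sum dX^i\wedge d\bar X^i$. A \emph{coframe} at
$p$ is a real linear symplectic isomorphism $\theta:T_pM\to\CC^n$. Write
$\theta=\theta'+\bar{\theta''}$ with $\theta',\theta''$ complex linear, and
extend $\theta$ to a $\nabla$-parallel form near $p$. Both $\theta$ and
$\theta\circ I$ are closed, so $\theta'=dz$ and $\theta''=d\zeta$ for
holomorphic maps $z,\zeta$ vanishing at $p$. Comparing types in
$\omega=\theta^*\omega_0$ gives $g=|dz|^2-|d\zeta|^2$ and
$\sum dz^i\wedge d\zeta_i=0$. Hence $z$ is a coordinate system,
$\zeta_i=u_i$ for a holomorphic function $u$ (subscripts on $u$ denote
derivatives), and
\begin{equation}\label{metric}
g=|dz|^2-|W\,dz|^2,\qquad W=(u_{ij})=\theta''(\theta')^{-1},\qquad \|W\|<1 .
\end{equation}
Here $\|\cdot\|$ is the operator norm. Conversely, any $u$ with $\|W\|<1$
defines a special K\"ahler structure, with flat coordinates
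$X=z+\bar\zeta$. The coframe is unitary exactly when $W(p)=0$.

From $\pa_k=\pa/\pa X^k+\sum_l u_{kl}\,\pa/\pa\bar X^l$ we get
$\omega(\pa_i,\nabla_{\pa_j}\pa_k)=\frac{\sqrt{-1}}2u_{ijk}$. Therefore
$F_{ijk}=u_{ijk}$ defines a global tensor $F$, a constant multiple of
Freed's cubic form. We regard $T_pM$ as a Hermitian vector space, write
$F(x,y)$ for the covector $F(x,y,\cdot)$, and put
\[
\|F\|=\max_{|x|=|y|=1}|F(x,y)|,\qquad \rho=\sum|F_{ijk}|^2
\quad\text{in a unitary basis}.
\]

The local facts that we need are known. See~\cite{Lu,Fr} for the curvature
and the Bochner formula, and~\cite{Ban,CR} for the linear algebra. We
include the proof to fix the constants.

\begin{theorem}\label{local}
On a special K\"ahler manifold the following hold.
\begin{enumerate}
\item[(a)] The connection $\nabla$ is determined by the K\"ahler structure
and $F$, and $|\nabla_xy-D_xy|=|F(x,y)|$. The curvature is given by
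\begin{equation}\label{gauss}
g(R(x,y)y,x)=|F(x,y)|^2-\operatorname{Re}\langle F(x,x),F(y,y)\rangle .
\end{equation}
\item[(b)] $\|F\|=\max_{|v|=1}|F(v,v,v)|$, and $\max|K|=2\|F\|^2$ at each
point. If $F\neq0$ there, the latter maximum is attained exactly on the
complex lines $\CC v$ with $|v|=1$ and $|F(v,v,v)|=\|F\|$.
\item[(c)] $\Delta\log\rho\geq\frac{12}n\rho$ wherever $\rho>0$.
\end{enumerate}
\end{theorem}

{\bf Proof:} Use the coordinates of a unitary coframe at $p$. The
Christoffel symbols of $D$ vanish at $p$, while $\nabla_xy=\bar{F(x,y)}$ at
$p$ for fields with constant coefficients. The map $(z,\zeta)$ is an
isometric immersion into $\CC^{2n}$ with the flat metric
$|dz|^2-|d\zeta|^2$. Its second fundamental form at $p$ is $(0,F(x,y))$, so
\eqref{gauss} is the Gauss equation. This proves (a).

Let $a=\|F\|>0$. A complex symmetric bilinear form is diagonal in some
unitary basis, so it attains its norm on the diagonal. Applying this to
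the forms $F(\cdot,\cdot,y)$, we find $a=\max_{|v|=1}|F(v,v)|$. If $v,x$
are Hermitian orthonormal, averaging $|F(v+tx,v+tx)|^2$ over $\arg t$ gives
\begin{equation}\label{avg}
|F(v,v)|^2+4|t|^2|F(v,x)|^2+|t|^4|F(x,x)|^2\leq a^2(1+|t|^2)^2 .
\end{equation}
If $|F(v,v)|=a$, then letting $t\to0$ we get $|F(v,x)|^2\leq a^2/2$. So the
largest singular value $a$ of $F(v,\cdot,\cdot)$ is simple, with singular
line $\CC v$, and diagonalizing this form gives $|F(v,v,v)|=a$. By
\eqref{gauss}, $-a^2\leq K\leq2a^2$. If an orthonormal pair $x,y$ has
curvature $2a^2$, then $|F(x,x)|=|F(x,y)|=a$, and hence $y\in\CC x$.
Finally, $K(\CC v)=2|F(v,v)|^2$. This proves (b).

Inverting the metric \eqref{metric} to second order, with $F$ evaluated at
$p$, we have
\[
\rho=\sum|u_{ijk}|^2+3\sum_{j,k,m}\Big|\sum_{i,l}F_{ijk}
\bar{F_{iml}z^l}\Big|^2+O(|z|^3).
\]
The logarithm of the first sum is plurisubharmonic, and
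$\Delta=4\sum\pa_l\bar\pa_l$ at $p$. Thus $\Delta\log\rho\geq12|Q|^2/\rho$,
where $Q_{i\bar j}=\sum F_{ikl}\bar{F_{jkl}}$. Since
$\operatorname{tr}Q=\rho$, we have $|Q|^2\geq\rho^2/n$, and (c) follows.
\qed

\medskip

The extremal space in dimension one will be the disc
\[
\DD_a=\big(\{|t|<1/a\},\ (1-a^2|t|^2)|dt|^2\big),\qquad a>0,
\]
which corresponds to $u=at^3/6$. Its curvature is $2a^2(1-a^2|t|^2)^{-3}$,
and its radius is $\int_0^{1/a}\sqrt{1-a^2s^2}\,ds=\pi/(4a)$. To compare
other curves with it we use, instead of a maximum principle, two classical
inequalities.

\begin{prop}\label{classical}
Let $S$ be a smooth Riemannian surface diffeomorphic to the plane, with
curvature $K$.
\begin{enumerate}
\item[(a)] {\rm(Fiala~\cite{Fi}, Hartman~\cite{Ha}; see
also~\cite[\S2.1]{BeC}.)} Suppose that the balls $B_r$ about a point are
relatively compact for $r<\ell$. For almost every $r\in(0,\ell)$, the
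distance circle $\pa B_r$ is a finite disjoint union of piecewise smooth
Jordan curves, of total length
\[
L(r)\leq\int_0^r\Big(2\pi-\int_{B_s}K\Big)\,ds .
\]
\item[(b)] {\rm(Bol~\cite{Bol}; see also~\cite[Theorem 1]{To}.)} If
$K\leq-2$, then a piecewise smooth Jordan curve of length $L$ enclosing
area $A$ satisfies $L^2\geq4\pi A+2A^2$.
\end{enumerate}
\end{prop}

These are usually stated for complete surfaces, to which one reduces by
changing the metric outside a compact set. In (a) we have bounded the Euler
characteristic of $B_s$ by $1$.

\begin{theorem}\label{curve}
Let $S$ be a Riemann surface, $\alpha$ a holomorphic $1$-form without zeros,
and $w$ a holomorphic map from $S$ to the unit ball of $\CC^n$. Give $S$
the metric $\gamma=(1-|w|^2)|\alpha|^2$. Let $o\in S$ and $\ell>0$, and
suppose that every path $[0,1)\to S$ from $o$ of length less than $\ell$
converges in $S$. Then
\[
K(o)\,\ell^2\leq\pi^2/8 .
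\]
If equality holds, then $(S,o)$ and $(\DD_a,0)$, $a=\pi/(4\ell)$, are
isometric near their base points.
\end{theorem}

{\bf Proof:} The formula for the curvature of a conformal metric gives
$K\gamma=w^*\sigma$, where $\sigma$ is the complex hyperbolic metric of
holomorphic sectional curvature $-2$. In particular $K\geq0$, and we may
assume $K(o)=2a^2$ with $a>0$. The hypothesis passes to the universal
cover. As $w$ is bounded and not constant, we may thus take $S$ to be the
unit disc, with coordinate $\tau$. By the Hopf--Rinow argument, the balls
$B_r$ about $o$ are relatively compact for $r<\ell$. Put
\[
m(r)=\frac1{2\pi}\int_{B_r}K,\qquad y(r)=\int_0^r(1-m),\qquad
s=\sqrt{\frac m{1+m}} .
\]
By the coarea formula, $m$ is locally absolutely continuous and
$2\pi m'=\int_{\pa B_r}K$. Proposition~\ref{classical}(a) gives
$0<L\leq2\pi y$ almost everywhere. Since $y$ is concave, $y>0$ on
$(0,\ell)$.

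For $0<\eps<1$, the map $((1-\eps)w,\eps\tau)$ is a holomorphic immersion
into the unit ball of $\CC^{n+1}$, so it induces a smooth metric of
curvature at most $-2$. These metrics converge to $K\gamma$ locally
uniformly as $\eps\to0$. Hence the inequality of
Proposition~\ref{classical}(b) holds for $K\gamma$. For almost every $r$,
one of the Jordan curves of $\pa B_r$ encloses $B_r$, and therefore
\begin{equation}\label{chain}
8\pi^2m(1+m)\leq\Big(\int_{\pa B_r}\sqrt K\Big)^2
\leq L\int_{\pa B_r}K\leq4\pi^2ym' .
\end{equation}
In terms of $s$, we have
\begin{equation}\label{ode}
(\log s)'\geq\frac1y,\qquad 0<s<1,\qquad\lim_{r\to0}\frac{s(r)}r=a .
\end{equation}

Let $m_b,y_b,s_b$ be the same functions for $\DD_b$. On the circle through
$t$ one computes $s_b=b|t|$ and $y_b=|t|\sqrt{1-b^2|t|^2}$. So
$(\log s_b)'=1/y_b$, and $s_b\to1$ as $r\to\pi/(4b)$.

Take $0<b<a$ and consider $0<r<\min(\ell,\pi/(4b))$. The ratio $s/s_b$
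tends to $a/b>1$ at $r=0$. On any interval $(0,r_0)$ where $s>s_b$, we have
$m>m_b$, hence $y<y_b$, and so $s/s_b$ is increasing by \eqref{ode}. It
follows that $s/s_b$ is increasing and at least $a/b$ on the whole range.
Since $s<1$, this forces $\ell\leq\pi/(4b)$. Letting $b\to a$ proves the
inequality.

Suppose that $\ell=\pi/(4a)$. In the limit $b\to a$ we find that $s/s_a$ is
nondecreasing. It starts from $1$ and is less than $1/s_a$, which tends to
$1$. Hence $s=s_a$, $m=m_a$ and $y=y_a$, and equality holds throughout
\eqref{chain} for almost every $r$. Thus $K$ is constant on these circles,
with value $m_a'/y_a$. By continuity, $K$ is the same function of the
distance from the base point as in $\DD_a$. The Jacobi equation in geodesic
polar coordinates gives the local isometry.
\qed

\medskip

To apply this in higher dimensions, we single out a family of curves. Let
$q:P\to M$ be the bundle of all coframes. It is a principal
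$Sp(2n,\RR)$-bundle with the flat connection $\nabla$, and $W$ is a smooth
function on it. Let $e_1=(1,0,\dots,0)$. For $t\in\CC$, let $V_t$ be the
horizontal vector field on $P$ with $\theta'(q_*V_t)=te_1$, and let
$\Phi_t$ be its time-one map, where defined. Along a parallel local
section, $\Phi_t$ is translation by $te_1$ in the coordinates $z$ of that
section.

The fields $V_t$ commute and span a foliation of $P$. The leaf $S_\theta$
through $\theta$ is a Riemann surface with a nowhere vanishing holomorphic
form $dt$. The function $W$ is holomorphic on it, and by \eqref{metric},
\begin{equation}\label{leaf}
q^*g|_{S_\theta}=(1-|w|^2)|dt|^2,\qquad w=We_1 .
\end{equation}
The curvature $\kappa(\theta)$ of this metric at $\theta$ is a continuous
function on $P$. If $\theta$ is unitary and $\theta(v)=e_1$, then
\begin{equation}\label{kappa}
w(\theta)=0,\qquad\pa_tw(\theta)=F(v,v),\qquad\kappa(\theta)=2|F(v,v)|^2 .
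\end{equation}

\begin{theorem}\label{main}
At every point $p$ of a special K\"ahler manifold, the cubic form and all
sectional curvatures satisfy
\[
\|F\|\leq\frac\pi{4d(p)},\qquad|K|\leq\frac{\pi^2}{8d(p)^2}.
\]
Suppose that $d(p)<\infty$, and put $a=\pi/(4d(p))$. A plane in $T_pM$ gives
equality if and only if it is the image of $T_0\DD_a$ under a totally
geodesic holomorphic isometric immersion $(\DD_a,0)\to(M,p)$. If $n=1$,
such an immersion is an isometry onto $M$.
\end{theorem}

{\bf Proof:} Let $v\in T_pM$ be a unit vector and $\theta$ a unitary
coframe with $\theta(v)=e_1$. Consider a path in $S_\theta$ from $\theta$
whose length in the metric \eqref{leaf} is less than $d(p)$. Its projection
converges in $M$. Being horizontal, the path eventually lies in one
parallel section over a neighborhood of the limit, and on one complex line
in the coordinates of that section. So it converges in $S_\theta$.
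Theorem~\ref{curve} and \eqref{kappa} give $|F(v,v)|\leq\pi/(4d(p))$, and
both inequalities follow from Theorem~\ref{local}(b).

A plane tangent to such an immersion has curvature $2a^2$, so it gives
equality. Conversely, by Theorem~\ref{local}(b), a plane giving equality is
a complex line $\CC v$, and we may choose the unit vector $v$ with
$F(v,v,v)=a$. Then $\pa_tw(\theta)=ae_1$. By Theorem~\ref{curve} there is a
holomorphic germ $\psi$ with $\psi(0)=0$, $\psi'(0)=1$ and
\[
1-|w(t)|^2=(1-a^2|\psi(t)|^2)|\psi'(t)|^2 .
\]
The terms of the Taylor series that do not involve $\bar t$ give $\psi'=1$.
Hence the holomorphic map $w(t)/t$ has constant norm, and so
$w(t)=ate_1$. Along the $z^1$-axis, the coefficients of the metric
therefore satisfy
\[
h_{1\bar j}=\delta_{1j}-\sum_ku_{1k}\bar{u_{jk}}=(1-a^2|t|^2)\delta_{1j}.
\]
Thus $D_{\pa_1}\pa_1$ is a multiple of $\pa_1$ there, and the axis is
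totally geodesic. Its inclusion agrees near $0$ with
$f=\exp_p\circ\exp_0^{-1}$, where $T_0\DD_a$ is identified with $\CC v$.
Since $\DD_a$ has radius $d(p)$, the map $f$ is defined and real analytic
on all of $\DD_a$. By analytic continuation it is everywhere holomorphic,
isometric and totally geodesic.

Let $n=1$. The lengths of the circles in $\DD_a$ tend to zero at the
boundary, so the completion of $\DD_a$ is its one-point compactification.
The map $f$ extends continuously to it, with values in $\bar M$. Now
$f(\DD_a)$ is the ball of radius $d(p)$ about $p$, on which $\inf d=0$.
So the added point goes to $\Sigma$. Thus $f:\DD_a\to M$ is proper, and
hence a covering. Every deck transformation fixes $0$, the only minimum of
the curvature, and so is trivial.
\qed

\medskip

For $d=\infty$ this is Lu's theorem. The next result shows that the cubic
forms which occur at points with $d\geq d_0$ are exactly those with
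$\|F\|\leq\pi/(4d_0)$. For $n=1$ it recovers the lower bound of~\cite{SA}.

\begin{theorem}\label{sharp}
For every nonzero symmetric trilinear form $F_0$ on $\CC^n$ there is a
special K\"ahler manifold with a point $p$ at which $F=F_0$ in a unitary
basis and $d(p)=\pi/(4\|F_0\|)$.
\end{theorem}

{\bf Proof:} Let $a=\|F_0\|$, and take $u=F_0(z,z,z)/6$ on the convex
domain $M=\{z:\|F_0(z,\cdot,\cdot)\|<1\}$, with $p=0$. This domain contains
the ball $|z|<1/a$, and $g\geq(1-a^2|z|^2)|dz|^2$ on that ball. So every
path from $0$ that leaves all compact subsets of $M$ has length at least
$\pi/(4a)$. Hence $d(0)\geq\pi/(4a)$, and Theorem~\ref{main} gives the
reverse inequality.
\qed

\medskip

Finding the best bound for any other pointwise curvature quantity is now a
question about cubic forms alone. We give two instances. We do not
evaluate the maximum in (a) for $n\geq2$, nor the best Ricci constant for
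$2\leq n\leq16$.

\begin{cor}\label{cor}
\begin{enumerate}
\item[(a)] The best constant in $\Scal\leq s_n/d^2$ is
$s_n=\frac{\pi^2}4\max_{F\neq0}\rho/\|F\|^2$. It satisfies
\[
\frac{\pi^2n^2}{1536}\leq s_n\leq\frac{\pi^2n(n+1)}8 .
\]
\item[(b)] If $n\geq17$, then $\Ric\leq\frac{3\pi^2(n-1)}{32d^2}\,g$, and
the constant is attained.
\end{enumerate}
\end{cor}

{\bf Proof:} By \eqref{gauss}, $\Ric(x,x)=2\sum_j|F(x,e_j)|^2$ in a unitary
basis, and $\Scal=4\rho$. Theorems~\ref{main} and~\ref{sharp} give the
formula for $s_n$. The mean of $|F(v,v)|^2$ over the unit sphere is
$2\rho/(n(n+1))$, which gives the upper bound.

The lower bound is trivial for $n=1$. For $n\geq2$ we use a standard net
argument; compare~\cite{FK}. Choose $F$ uniformly on the sphere $\rho=1$ in
the space of cubic forms, which has dimension $N=\binom{n+2}3$. For unit
vectors $x,y,v$, the probability that $|F(x,y,v)|^2>16n/(N-1)$ is at most
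$e^{-16n}$. The unit sphere of $\CC^n$ has a $\frac16$-net with at most
$13^{2n}$ points, and $\|F\|$ is at most twice the maximum of $|F|$ on
triples from the net. As $13^{6n}<e^{16n}$, some $F$ has
$\|F\|^2\leq64n/(N-1)\leq384/n^2$.

For (b), let $\|F\|=1$ and let $e_1$ be any unit vector. Choose a unitary
basis $e_2,\dots,e_n$ of $e_1^\perp$ that diagonalizes the restriction of
$F(e_1,\cdot,\cdot)$, and put $A_j=|F(e_1,e_j)|^2$. For $j\geq2$ we have
$|F(e_j,e_j)|^2\geq|F_{1jj}|^2=A_j-|F_{11j}|^2$. So \eqref{avg} with
$|t|^2=2$ gives $A_1+12A_j-4|F_{11j}|^2\leq9$. Summing over $j$,
\[
(n-5)A_1+12\sum_{j\geq2}A_j\leq9(n-1).
\]
If $n\geq17$, then $\sum_{j\geq1}A_j\leq\frac34(n-1)$. Equality holds for
$F(z,z,z)=\frac{3\sqrt3}2z^1\sum_{j\geq2}(z^j)^2$, which has norm $1$. Now
apply Theorems~\ref{main} and~\ref{sharp}.
\qed

\medskip

This also settles the order of the best constant
in~\cite[Theorem 1.1]{SA}, which bounds $\sqrt{\Scal}$ times the affine
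distance and is there placed between $\sqrt n$ and $3n$. In the example of
Theorem~\ref{sharp} with $\|F_0\|=1$, the map $X=z+\bar\zeta$ is injective
and $|X|\geq|z|-|z|^2/2$. So its image contains the ball of radius $1/2$,
and by Corollary~\ref{cor}(a) the best constant grows linearly in $n$.

We next show that small parts of the boundary do not affect the estimate.
No manifold structure or local compactness of $\bar M$ is assumed.

\begin{definition}
A point of $\Sigma$ is negligible if it has a neighborhood $U$ in $\bar M$
such that
\begin{equation}\label{mink}
\vol\{p\in U\cap M:d(p)<\eps\}=o(\eps^2)\qquad\text{as }\eps\to0 .
\end{equation}
The other points of $\Sigma$ form a closed set $\Sigma^*$. We denote by
$\delta(p)\in[d(p),\infty]$ the distance from $p$ to $\Sigma^*$.
\end{definition}

\begin{lemma}\label{expint}
Every negligible point has a neighborhood on which $e^{N\|F\|}$ is
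integrable for all $N>0$.
\end{lemma}

{\bf Proof:} Let $x$ be the point. Choose $b>0$ so that $U=B(x,3b)$
satisfies \eqref{mink} and has finite volume; this is possible because
$d<3b$ on $U$. Let $0\leq\xi\leq1$ equal $1$ on $B(x,b)$ and $0$ outside
$B(x,2b)$, with $|D\xi|\leq1/b$. For a positive integer $T$, put
$\chi=\min\{1,(2+T^{-1}\log d)_+\}$. By \eqref{mink},
\begin{equation}\label{cut}
T\int_U|D\chi|^2\leq\frac1T\sum_{i=T}^{2T-1}e^{2i+2}
\vol(U\cap\{d<e^{-i}\})\longrightarrow0\quad(T\to\infty).
\end{equation}
For positive integers $j,k$, let
\[
\Psi(\rho)=\min(\rho,k)^j\,\rho^{1/T}\exp(-4j\rho^{-1/4}).
\]
Then $\rho\Psi'/\Psi\geq T^{-1}+j\rho^{-1/4}$. Let $\eta$ be Lipschitz with
compact support in $M$, and put $c=12/n$. We multiply the inequality of
Theorem~\ref{local}(c) by $\eta^2\Psi$ and integrate by parts. The zeros of
$\rho$ do not contribute, since $\Psi$ vanishes to infinite order at $0$.
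Completing the square in $D\log\rho$ gives
\begin{equation}\label{cacc}
c\int\eta^2\Psi\rho\leq\int\frac{\Psi^2}{\rho\Psi'}|D\eta|^2
\leq\int\min\Big(T,\frac{\rho^{1/4}}j\Big)\Psi\,|D\eta|^2 .
\end{equation}

We apply this to $\eta=\chi\xi^\beta$, where $\beta=4(j+1)/3$. On the
support of $\eta$ we have $d\geq e^{-2T}$, so
$\rho\leq n^2\|F\|^2\leq n^2e^{4T}$ by Theorem~\ref{main}. Hence
$\Psi\leq C_1\min(\rho,k)^j$ there, with $C_1=n^2e^4$. The support need not
be compact, but \eqref{cacc} still holds. Indeed, the continuous metric
$d^{-2}g$ is complete, because $\log d$ is $1$-Lipschitz for it. Its
distance function provides compactly supported cutoffs $\eta_i\uparrow1$
with $|D\eta_i|\leq1/(id)$. We may use $\eta\eta_i$ in \eqref{cacc} and let
$i\to\infty$, since $U$ has finite volume.

With $Y=4\beta^2/(cjb^2)$, we obtain
\[
c\int\chi^2\xi^{2\beta}\Psi\rho\leq2C_1k^jT\int_U|D\chi|^2
+\frac c2\,Y\int_U\chi^2\xi^{2\beta-2}\rho^{1/4}\Psi .
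\]
The part of the last term where $\xi^2\rho^{3/4}\geq Y$ is at most half of
the left side. On the rest of the support,
\[
\xi^{2\beta-2}\rho^{1/4}\Psi\leq C_1(\xi^2\rho^{3/4})^{\beta-1}
\leq C_1Y^{\beta-1}.
\]
Let $T\to\infty$ and then $k\to\infty$. By \eqref{cut} and Fatou's lemma,
\[
\int_{B(x,b)\cap\{\rho\geq1\}}\rho^{j+1}\leq C_1e^{4j}Y^\beta\vol(U)
\leq\big(C_2(j+1)\big)^{4(j+1)/3},
\]
with $C_2$ independent of $j$. The series $\sum_jN^{2j}(C_2j)^{4j/3}/(2j)!$
converges for every $N$. Thus $\cosh(N\sqrt\rho)$ is integrable on
$B(x,b)$, and $\|F\|\leq\sqrt\rho$ gives the lemma.
\qed

\begin{theorem}\label{rem}
At every point $p$ of a special K\"ahler manifold,
\[
\|F\|\leq\frac\pi{4\delta(p)},\qquad|K|\leq\frac{\pi^2}{8\delta(p)^2}.
\]
In particular, if every point of $\Sigma$ is negligible, then $g$ is flat
and $\nabla=D$.
\end{theorem}

{\bf Proof:} We show that almost every leaf $S_\theta$ avoids the
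negligible points. Functions on $M$ are regarded as functions on $P$.

Put $\lambda(\theta)=\log\|\theta\|\geq0$. The sets $\{\lambda\leq k\}$ are
compact over compact subsets of $M$. By Theorem~\ref{local}(a), along a
horizontal path with $g$-arclength $s$,
\begin{equation}\label{lambda}
|d\lambda/ds|\leq\|F\| .
\end{equation}
Since $Sp(2n,\RR)$ is unimodular, its Haar measure defines a measure on
each fiber of $P$. Let $\mu$ be $|\det\theta'|^2$ times the product of this
measure with the volume of $g$. On a parallel local section,
$|\det\theta'|^2d\vol$ is Lebesgue measure in the coordinates $z$. Hence
the fields $V_t$ have no divergence, and the injective maps $\Phi_t$
preserve $\mu$.

We have $|\det\theta'|^2\leq e^{2n\lambda}$. By polar decomposition, a
symplectic matrix of norm at most $e^k$, $k\in\mathbb N$, is a product of
$k$ elements of a fixed compact set. So the Haar measure of the set of
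these matrices grows at most exponentially in $k$. It follows that there
are constants $C,N$ such that, for Borel functions $f,h\geq0$ on $M$,
\begin{equation}\label{fiber}
\int_{\{\lambda\leq h\}}f\,d\mu\leq C\int_Mfe^{Nh}.
\end{equation}

Let $R(\theta)$ be the supremum of the $R$ such that $\Phi_t\theta$ is
defined for all $|t|<R$. It is the distance from $\theta$ to the metric
boundary of the flat surface $(S_\theta,|dt|^2)$, whose exponential map is
$t\mapsto\Phi_t\theta$. The function $R$ is lower semicontinuous on $P$ and
continuous along each leaf. We claim that
\begin{equation}\label{claim}
R\geq\delta\qquad\mu\text{-almost everywhere.}
\end{equation}

Cover the separable space $\bar M\setminus\Sigma^*$ by an increasing
sequence of open sets $U_j$ that satisfy \eqref{mink} and on which all the
functions $e^{N\|F\|}$ are integrable. By Lemma~\ref{expint}, finite unions
of small balls will do. Define functions on $P$ by
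\[
\phi_j=\|F\|^3\,\mathbf 1_{\{q\in U_j,\ \lambda\leq\|F\|\}},\qquad
\phi_{jk}=k^2\,\mathbf 1_{\{q\in U_j,\ \lambda\leq j,\ d<1/k\}} .
\]
By \eqref{fiber}, $\int\phi_j\,d\mu<\infty$, and $\int\phi_{jk}\,d\mu\to0$
as $k\to\infty$. For a Borel function $\phi\geq0$, let $A_j\phi(\theta)$ be
the area integral of $\phi(\Phi_t\theta)$ over the disc
$|t|<\min(j,R(\theta))$. By Fubini's theorem and the invariance of $\mu$,
we have $\int A_j\phi\,d\mu\leq\pi j^2\int\phi\,d\mu$. With Fatou's lemma,
we conclude that almost every $\theta$ satisfies, for all $j$,
\begin{equation}\label{generic}
A_j\phi_j(\theta)<\infty,\qquad\liminf_{k\to\infty}A_j\phi_{jk}(\theta)=0 .
\end{equation}

Suppose that such a $\theta$ has $R=R(\theta)<\delta(q(\theta))$. By
\eqref{leaf}, the map $t\mapsto q(\Phi_t\theta)$ is $1$-Lipschitz. It
therefore extends to a map of the closed disc $|t|\leq R$ into
$\bar M\setminus\Sigma^*$. The image is compact, so it lies in $U_j$ for
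some $j\geq R$. By \eqref{lambda}, the Euclidean gradient of
$\log(1+\lambda(\Phi_t\theta))$ has norm at most
\[
\frac{\|F\|}{1+\lambda}\leq1+\phi_j^{1/3}.
\]
This is in $L^3$ of the disc by \eqref{generic}. So $\lambda(\Phi_t\theta)$
is bounded, by Morrey's inequality, and after increasing $j$ it is at most
$j$.

If the closed disc were mapped into $M$, the points $\Phi_t\theta$ would
stay in a compact subset of $P$. The flows could then be continued for a
uniform time, contrary to the definition of $R$. So some $t_0$ with
$|t_0|=R$ is mapped to $\Sigma$, and $d(q(\Phi_t\theta))\leq|t-t_0|$.
Hence $\phi_{jk}(\Phi_t\theta)=k^2$ on the part of the disc where
$|t-t_0|<1/k$. This gives $\liminf_kA_j\phi_{jk}(\theta)\geq\pi/2$, which
contradicts \eqref{generic}. The claim \eqref{claim} is proved.

Since $|w|<1$, Cauchy's inequality gives
$|\pa_tw|\leq1/R\leq1/\delta$ almost everywhere; this is the step used
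in~\cite{SA}, following Nitsche. By continuity, $|\pa_tw|\leq1/\delta$ on
all of $P$. At unitary coframes, \eqref{kappa} yields
\begin{equation}\label{rough}
\|F\|\leq1/\delta .
\end{equation}
This finishes the proof if $\Sigma^*$ is empty.

It remains to improve the constant when $\delta<\infty$. The null set
$Z=\{R<\delta\}$ is open in each leaf. Every point of a leaf meeting $Z$ is
therefore carried into $Z$ by a finite composition of maps $\Phi_t$ with
$t\in\mathbb Q+\sqrt{-1}\,\mathbb Q$. So the union of these leaves is a
null set. Take $\theta$ outside it, and put $p=q(\theta)$.

Consider a path in $S_\theta$ from $\theta$ of $g$-length
$\ell<\delta(p)$. Along it, $R\geq\delta\geq\delta(p)-\ell>0$. By
\eqref{rough} and \eqref{lambda}, $\lambda$ is bounded on the path. Since
$|dt|\leq e^\lambda ds$, the path has finite length for $|dt|^2$. As $R$ is
bounded away from zero along it, it converges in $S_\theta$.
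Theorem~\ref{curve} now gives $\kappa(\theta)\leq\pi^2/(8\delta(p)^2)$. By
continuity this holds for every $\theta\in P$, and we conclude by
\eqref{kappa} and Theorem~\ref{local}(b).
\qed

\medskip

We end with two examples showing that \eqref{mink} cannot be relaxed.

\begin{example}
One cannot replace $o(\eps^2)$ by $O(\eps^2)$, even if $\bar M$ is compact.
We use a case of the construction of Haydys and Xu~\cite{HX}. Take a
compact Riemann surface of genus at least two with a nonzero holomorphic
cubic differential, written $f(w)\,dw^3$ on the universal cover $|w|<1$.
Away from the zeros, choose $z$ and $u$ locally with $dz^2=f\,dw^2$ and
$d^2u/dz^2=w$. Then
\[
g=(1-|w|^2)|f|\,|dw|^2,\qquad F=f\,dw^3 .
\]
Both tensors are invariant under the deck group. By
Theorem~\ref{local}(a), they define a nonflat special K\"ahler structure on
the complement of the zeros. The completion adds finitely many cone points,
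so $\vol\{d<\eps\}=O(\eps^2)$. Products with flat tori give examples in
every dimension.
\end{example}

\begin{example}
For $n\geq2$ one cannot replace \eqref{mink} by the vanishing of the
Hausdorff measure $\mathcal H^{2n-2}(\Sigma)$. Take $u=z_1z_2^2/2$, for which
\[
M=\{|z_1|+|z_2|^2<1\},\qquad g=|dz|^2-|z_2\,dz_2|^2-|d(z_1z_2)|^2 .
\]
Since $M$ is bounded and convex, the identity extends to a $1$-Lipschitz
map $\iota$ from the Euclidean closure of $M$ onto $\bar M$. If $x,y>0$ and
$x+y^2=1$, then the curve
\[
\tau\mapsto\big(xe^{\sqrt{-1}\,y^2\tau},\,ye^{\sqrt{-1}\,x\tau}\big)
\]
has $g$-length zero. Approximating its arcs from inside $M$, we see that
$\iota$ is constant on it. When $y^2/x$ is irrational, the curve is dense in
the torus $|z_1|=x$, $|z_2|=y$. By continuity, $\iota$ is constant on each
such torus, whether or not $y^2/x$ is irrational. Thus $\Sigma$ lies in a
Lipschitz image of an arc. Products with flat tori give nonflat examples in
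which $\Sigma$ has Hausdorff dimension at most $2n-3$.
\end{example}

\end{document}
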